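# Ricci flow out of a neckpinch: a short proof by comparison with expanding solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angenent, Caputo and Knopf proved that Ricci flow can be continued from a rotationally symmetric neckpinch, that every complete continuation is compact, and that all continuations have the same asymptotic profile. We give a short proof. Near each small time, the flow is trapped between two exact expanding solitons with almost equal cone angles. This replaces the matched asymptotic expansions, the linearization at the Bryant soliton and the gluing of barriers.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$ and $m=n-1$. As in [ACK], all metrics and flows are $SO(n+1)$-invariant, and each side of the pinched neck is regarded as a sphere with one singular pole $P$. Thus $g_0$ is a smooth metric on $M=S^{n+1}\setminus\{P\}$. Near $P$ it equals $ds^2+\psi_0(s)^2g_{\rm can}$, where as $s\to0$
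$$
\psi_0\sim\frac{\sqrt m}{2}\frac{s}{\sqrt{|\log s|}},\qquad
\psi_0'\sim\frac{\sqrt m}{2}\frac{1}{\sqrt{|\log s|}},\qquad
\psi_0\psi_0''=O(1). \tag{1.1}
$$

These conditions are among the standing assumptions of [ACK, Table 1], and we need no others. For the neckpinches of [AK1, AK2], the first and third are proved in those papers. The second follows from the pinching estimate $\psi_0\psi_0''\le C/|\log\psi_0|$ (see [AK2, §2.2]). Indeed, Taylor's formula then gives $\psi_0((1\pm\varepsilon)s)\le(1+C\varepsilon^2)\psi_0(s)\pm\varepsilon s\psi_0'(s)$, so $s\psi_0'/\psi_0\to1$.

In the coordinate $r=\psi_0$, we therefore have
$$
g_0=\frac{dr^2}{v_{\rm init}(r)}+r^2g_{\rm can},\qquad v_{\rm init}(r)\sim\frac m{4|\log r|}.
$$

A *forward evolution* is a smooth Ricci flow on $M\times[0,T]$ with $g(0)=g_0$. It is *compact* if, for $t>0$, it extends smoothly over $P$ in a suitable polar chart. It is *complete* if it is compact, or if $(M,g(t))$ is complete for all $t>0$.

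Let $d\sigma^2/\mathfrak B(\sigma)+\sigma^2g_{\rm can}$ be the Bryant steady soliton, normalized by $\sigma^2\mathfrak B(\sigma)\to1$ as $\sigma\to\infty$.

**Theorem.** *Suppose $g_0$ satisfies (1.1). Then a complete forward evolution exists, and every complete forward evolution is compact. Near $P$ and for small $t$, every such evolution has the form $dr^2/v(r,t)+r^2g_{\rm can}$, with*
$$
v(r,t)=(1+o(1))\left[\mathfrak B\Big(\frac rm\sqrt{\frac{|\log t|}{t}}\Big)+\frac{m}{2|\log(r^2+t)|}\right]
\quad\text{as }(r,t)\to(0,0). \tag{1.2}
$$

Put $\rho=r/\sqrt t$ and $\sigma=\rho\sqrt{|\log t|}$. Formula (1.2) contains the three profiles of [ACK, Theorem 1].

**Corollary.** *Given $\varepsilon,c_1,c_4,c_5>0$, there are $c_2,c_3>0$ such that the following hold for all small $t$, with relative error less than $\varepsilon$:*
$$
\begin{aligned}
&\text{outer:}&& v\approx\frac{m}{4|\log r|}\Big(1+\frac{2mt}{r^2}\Big)&&\text{for } c_1\sqrt t<r<c_2,\\
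&\text{parabolic:}&& v\approx\frac{m}{2|\log t|}\Big(1+\frac{2m}{\rho^2}\Big)&&\text{for } c_3|\log t|^{-1/2}<\rho<c_4,\\
&\text{inner:}&& v\approx\mathfrak B(\sigma/m)&&\text{for } 0<\sigma<c_5.
\end{aligned}
$$

This spells out the $o(1)$ terms in [ACK]. The constants $c_2,c_3$ must depend on $\varepsilon$, as they do in the proof there, because $v_{\rm init}$ is only asymptotic to $m/(4|\log r|)$, and $\mathfrak B$ is only asymptotic to $\sigma^{-2}$.

### 1.2 Previous proofs

The theorem is due to Angenent, Caputo and Knopf [ACK]. They construct sub- and supersolutions in three regions and glue them across two overlaps. Their inner barriers require solving an inhomogeneous linearized equation on the Bryant soliton.

Carson extended the method to degenerate neckpinches and to doubly warped products [C1, C2, C3]. The most economical version known to me is [C3]. It uses two regions, but still needs the first-order correction to the soliton and a matching argument.

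General theories of flow through singularities [KL, BK, BHZ] give existence and uniqueness results. They rest on Perelman's singularity analysis and do not supply this profile.

### 1.3 What is new

The contribution is the proof. Since $v_{\rm init}$ varies slowly, at scale $\sqrt t$ the initial metric looks like a thin cone. The flow out of a thin cone is an expanding soliton, and one ODE estimate (Lemma 3) describes it uniformly from the tip to infinity.

Two such solitons serve as barriers. They are exact solutions, so there is nothing to correct or glue. To place them we need only the rough bounds of Lemma 2. The same comparison gives the curvature bound needed for existence.

We also prove that the radius is a valid coordinate for every complete forward evolution (Lemmas 1 and 2). In [ACK] this is taken as the starting point. No lemma of [ACK] is used.

Several ideas are borrowed. The scalar equation, the logarithmic lower barrier and the approximation by smooth caps come from [ACK]. The variable $r^2+2mt$ appears in [C3]. The expanders were discovered by Bryant [Br]. Expanders model flows out of conical singularities in [GS], and their degeneration to steady solitons is used in [L]. The cutoff in Lemma 1 is in the spirit of [Ch].

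## 2. Equations and standard facts

Write $g=\varphi^2dx^2+\psi^2g_{\rm can}$, where near $P$ the fixed coordinate $x$ is the initial radius. Put $ds=\varphi\,dx$ and $u=\psi_s$. The sectional curvatures are $K=-u_s/\psi$ and $L=(1-u^2)/\psi^2$, and Ricci flow is
$$
\varphi_t=-nK\varphi,\qquad \psi_t=-(K+mL)\psi. \tag{2.1}
$$
With $\Box=\partial_t-\Delta=\partial_t-\partial_s^2-n\frac u\psi\partial_s$, this gives
$$
\Box\psi=-\frac{m+u^2}{\psi},\qquad
\Box u=-\frac{2uu_s}{\psi}+\frac{mu(1-u^2)}{\psi^2}. \tag{2.2}
$$

Where $u>0$, we regard $v=u^2$ as a function of $t$ and
$$
z=\frac{r^2}{2m},\qquad r=\psi .
$$
By the chain rule,
$$
zv_t=(zv)_z+N[v],\qquad N[v]=\frac{z^2}{m}\big(2vv_{zz}-v_z^2\big)-v^2. \tag{2.3}
$$
The initial data satisfy $v(z,0)\sim\beta(z)$ as $z\to0$, where
$$
\beta(z)=\frac m{2|\log z|}\qquad(0<z<1).
$$

Besides maximum principles and basic ODE theory, we use three standard facts.

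1. **The Bryant soliton** ([Br]; [RF, Part I, Ch. 1, §4]). The function $B(\zeta)=\mathfrak B(\sqrt\zeta)$ is smooth and positive on $[0,\infty)$. It is a stationary solution of (2.3), with $B(0)=1$, $B'(0)<0$ and $\zeta B(\zeta)\to1$ as $\zeta\to\infty$.

2. **An evolution equation** ([AK1, §3]; a direct computation from (2.1)). The quantity $a=\psi^2(L-K)$ satisfies
$$
\mathcal Da=0,\qquad \mathcal D=\Box+4\frac u\psi\partial_s+4m\frac{u^2}{\psi^2}. \tag{2.4}
$$

3. **Basic Ricci flow theory** ([H]; [RF, Part II, Ch. 14]). On a closed manifold, the flow exists, keeps its symmetries, and continues while its curvature is bounded. By Shi's estimates, a local curvature bound gives interior bounds on all derivatives of curvature. These hold up to $t=0$ if they hold initially. They bound all derivatives of the metric in any chart where it is controlled at one time, for example in normal coordinates.

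## 3. The radius is a coordinate

A *cap flow* is a Ricci flow on $\{0<x\le x_0\}\times[0,T]$ such that:

- it is complete at $x=0$ in the sense of §1.1;
- $\psi(x,0)=x$;
- $0<u\le1$ where $t=0$ or $x=x_0$.

Every complete forward evolution restricts to a cap flow if $x_0$, and then $T$, are small.

For a cap flow, define
$$
Y(x,t)=\int_x^{x_0}\Big(1+\frac1\psi\Big)\,ds .
$$
For each $t\in[0,T]$, we have $Y\to\infty$ as $x\to0$. Indeed, $\int ds/\psi$ diverges at $t=0$ and at a smooth pole, and $\int ds$ diverges at a complete end. Since $Y$ is monotone in $x$ and continuous in $t$, the divergence is uniform in $t$ by Dini's theorem. So the sets $\{Y\le R\}$ are compact in space-time.

Put $J=nu/\psi+mu/\psi^2$. Then $\Delta Y=-J$, and (2.1) gives
$$
\partial_t\Big[\Big(1+\frac1\psi\Big)ds\Big]=\Big[J_s+\frac{nu^2}{\psi^2}+\frac{m(1+u^2)}{\psi^3}\Big]ds .
$$
Hence $\Box Y\ge J(x_0,t)>0$. This lets us use the maximum principle with no boundary condition at $P$.

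**Lemma 1.** *Every cap flow satisfies $0<u\le1$.*

*Proof.* **Upper bound.** On $\{Y\le R\}$, consider
$$
Q=\frac{q\,(R-Y)}{1+\psi},\qquad q=|u|-1 .
$$
A positive maximum of $Q$ has $t>0$, $x<x_0$ and $Y<R$. At such a point put $\theta=\psi/(1+\psi)$ and $\lambda=(1+\psi)/(R-Y)$. The condition $Q_s=0$ says that $\psi q_s/q=\theta u-\lambda$. By (2.2) and $\Box Y>0$,
$$
\begin{aligned}
\psi^2\,\Box\log q&=-2u(\theta u-\lambda)-m(u^2+|u|)+(\theta u-\lambda)^2,\\
\psi^2\,\Box\log(R-Y)&\le\lambda^2,\\
-\psi^2\,\Box\log(1+\psi)&=\theta(m+u^2)-\theta^2u^2 .
\end{aligned}
$$
Adding these and using $0<\theta<1<|u|$, we get
$$
0\le\psi^2\,\Box\log Q\le-u^2+2|u|\lambda+2\lambda^2 .
$$
So $|u|<3\lambda$, and $Q=q/\lambda<3$. Thus $Q<3$ throughout $\{Y\le R\}$. Letting $R\to\infty$ gives $|u|\le1$.

**Positivity.** Let $f=\log(1+\psi^2+2mt)$. By (2.2),
$$
\Box f=-4u^2e^{-2f}(1+2mt)\le0,
$$
with equality where $u=0$. Since $|u|\le1$, we have $0\le f\le C+2\log(1+Y)$. So for $\delta>0$ the function
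$$
f(x,t)-\delta Y(x,t)-f(x',t),\qquad 0<x\le x'\le x_0,
$$
attains its maximum.

Suppose this maximum is positive. Then $t>0$ and $x<x'$. Also $x'<x_0$, because $u(x_0,t)>0$. Hence $u(x',t)=0$, and maximality gives
$$
0\le\Box(f-\delta Y)(x,t)-\Box f(x',t)<0,
$$
a contradiction. Letting $\delta\to0$ shows that $f$ is nondecreasing in $x$, so $u\ge0$. The strong maximum principle applied to (2.2) gives $u>0$. ∎

## 4. Rough bounds and compactness

**Lemma 2.** *Suppose that $\beta(Z+T)<1/36$ and that a cap flow contains the sphere $z=Z$ at each time. Let $\Gamma=\{t=0,\ z\le Z\}\cup\{z=Z\}$.*

*(a) If $0<c\le1$ and $v>c\beta(z+t)$ on $\Gamma$, then the flow is compact, and $v\ge c\beta(z+t)$ on $(0,Z]\times[0,T]$.*

*(b) If in addition $v<c'\beta(z)$ on $\Gamma$, then $v\le c'\beta(z)+20t/z$ on $(0,Z]\times[0,T]$.*

*Proof.* In this range, $0<z\beta'\le\beta$ and $z^2|\beta''|\le\beta$. Also, if $|w|$, $z|w_z|$ and $z^2|w_{zz}|$ are at most $A$, then $|N[w]|\le4A^2$.

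(a) Let $b=c\beta(z+t)$ and $w=b-\delta/z$, with $\delta>0$. Where $w>0$ we may take $A=3b$, so
$$
(zw)_z+N[w]-zw_t\ge b-36b^2>0 .
$$
Let $t_0\le T$ be the largest time up to which $v\ge w$ at all points with $z\le Z$. Since $v>0$, the displayed inequality excludes a point of contact. So $v>w$ at time $t_0$.

We claim that $w<0$ at some point $(x_1,t_0)$. Otherwise $z(\cdot,t_0)$ has a positive infimum $z_0$, and $v>w\ge\gamma(z-z_0)$ for some $\gamma>0$. Since $ds=dr/\sqrt v$, this makes $Y(\cdot,t_0)$ bounded, which is false.

By continuity and monotonicity, $w<0<v$ for $x\le x_1$ and $t$ near $t_0$. On the remaining compact set, the inequality $v>w$ also persists for a short time. Hence $t_0=T$.

Let $\delta\to0$. Then $v\ge c\beta(z+t)\ge c\beta(t)$, so the cap has finite length for $t>0$. Being complete, the flow is compact. In particular, $z$ takes all values in $(0,Z]$.

(b) Let $w=c'\beta(z)+20(t+\delta)/z$. Then $w>v$ on $\Gamma$, and also near $z=0$ because $v\le1$. At a first point of contact, $w=v\le1$, so we may take $A=2$. Then
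$$
(zw)_z+N[w]\le2+16<20=zw_t,
$$
which is impossible at such a point. Let $\delta\to0$. ∎

Now take any complete forward evolution and any $\varepsilon\in(0,\frac14)$. If $Z$, and then $T$, are small, Lemma 2 applies with $c=1-\varepsilon$ and $c'=1+\varepsilon$. Hence **the evolution is compact**, and
$$
(1-\varepsilon)\beta(z+t)\le v\le(1+\varepsilon)\beta(z)+\frac{20t}z
\qquad\text{on }(0,Z]\times[0,T]. \tag{4.1}
$$

## 5. Expanding solitons with small cone angle

**Lemma 3.** *For small $\kappa>0$, there is a smooth, positive, decreasing function $V_\kappa$ on $[0,\infty)$, with $V_\kappa(0)=1$ and $V_\kappa'(0)=B'(0)$, such that*
$$
E_\kappa(z,t)=V_\kappa\Big(\frac z{\kappa t}\Big)
$$
*solves (2.3). Moreover,*
$$
\frac{V_\kappa}{B+\kappa}\to1\quad\text{uniformly on }[0,\infty)\text{ as }\kappa\to0. \tag{5.1}
$$

*Proof.* Let a dot denote $\zeta\,d/d\zeta$, and put $p=-\dot V/V$ and $\eta=\kappa\zeta$. Equation (2.3) for $E_\kappa$ becomes
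$$
\dot V=-pV,\qquad
\dot p=p+\frac{p^2}2+\frac m{2V}\big(1-V-(1+\eta)p\big),\qquad
\dot\eta=\eta. \tag{5.2}
$$
The function $B$ solves this system with $\kappa=0$.

**Bounded $\zeta$.** The equilibrium $(V,p,\eta)=(1,0,0)$ has eigenvalues $1,1,-m/2$. Its unstable manifold is tangent to the plane $p=1-V$ and contains the $\eta$-axis. On this manifold, $\omega=1-V$ therefore satisfies $\dot\omega=\omega H(\omega,\eta)$, with $H$ smooth and $H(0,0)=1$. Substituting $\omega=\zeta q$ gives
$$
\frac{dq}{d\zeta}=q\,\frac{H(\zeta q,\kappa\zeta)-1}{\zeta}.
$$
The right side is smooth in $(\zeta,q,\kappa)$, also at $\zeta=0$. The solution with $q(0)=-B'(0)$, continued by (5.2), defines $V_\kappa$. We have $V_0=B$, so $V_\kappa\to B$ in $C^1$ on each bounded interval.

For small $\zeta>0$ we have $p>0$. At a first zero of $p$ we would have $V<1$, and hence $\dot p>0$. So $p$ stays positive and $V_\kappa$ decreases.

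**Large $\zeta$.** Fix $\varepsilon\in(0,\frac1{10})$. Choose $\zeta_1>22/\varepsilon$ such that $|\log(\zeta B)|<\varepsilon$ for $\zeta\ge\zeta_1$, and such that $-\dot B/B<2$ at $\zeta_1$. This is possible because $\zeta B\to1$.

Put $W=V/(1+\kappa\zeta)$. For small $\kappa$, we have
$$
p<2,\qquad V<\tfrac18,\qquad |\log(\zeta W)|<\varepsilon\qquad\text{at }\zeta_1 .
$$
If $p=2$ and $V<\frac18$, then $\dot p<0$. So $0<p<2$ beyond $\zeta_1$, and $V$ exists and is positive on $[0,\infty)$. By (5.2),
$$
\zeta\frac{d}{d\zeta}\log(\zeta W)=\frac{1-(1+\eta)p}{1+\eta}
=\frac2mW\dot p+W\Big(1-\frac{p^2+2p}m\Big).
$$
Since $W$ is positive and decreasing, the second mean value theorem gives $\big|\int_{\zeta_1}^\zeta W\,dp\big|\le2W(\zeta_1)$. The last bracket is at most $7$ in absolute value. So, as long as $\zeta W\le2$,
$$
|\log(\zeta W)|\le\varepsilon+\frac8{\zeta_1}+\frac{14}{\zeta_1}<2\varepsilon .
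$$
By continuity this holds for all $\zeta\ge\zeta_1$. Since $V=(\zeta W)(\zeta^{-1}+\kappa)$, we get $|\log(V/(B+\kappa))|<3\varepsilon$ there. Together with the convergence on $[0,\zeta_1]$, this proves (5.1). ∎

**Lemma 4.** *Let $v$ come from a compact cap flow and be defined on $(0,Z]\times[0,t_1]$.*

*(a) If $v\le\inf V_\kappa$ where $t=0$ or $z=Z$, then $v(z,t_1)\le E_\kappa(z,t_1)$ on $(0,Z]$.*

*(b) Let $0<t_0<t_1$. If $v\ge\mu>E_\kappa(Z,t_1-t_0)$ on $(0,Z]\times[t_0,t_1]$, then $v(z,t_1)\ge E_\kappa(z,t_1-t_0)$ on $(0,Z]$.*

*Proof.* Put $t_0=0$ in case (a), and let $E=E_\kappa(z,t-t_0+\delta)$ with $\delta>0$. By (2.3), $v-E$ satisfies a linear parabolic equation whose zeroth-order coefficient is
$$
\frac{2z}mE_{zz}+\frac{1-E-v}z\le\frac{2z}mE_{zz}+\frac{1-E}{z}\le C_\delta .
$$
So the maximum principle applies. It suffices to compare $v$ and $E$ on the parabolic boundary and let $\delta\to0$.

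In (a), the comparison follows from the hypothesis and from $v\le1=E(0,t)$.

In (b), the curvature is bounded on $[t_0,t_1]$, so $v\ge\max(\mu,1-Cz)$. This handles $z\to0$. For small $\delta$, we have $E<\mu$ at $z=Z$.

For the initial time, choose $\zeta_2$ with $V_\kappa(\zeta_2)<\mu$, and $c>0$ with $V_\kappa\le1-c\zeta$ on $[0,\zeta_2]$. Then, for small $\delta$,
$$
E(z,t_0)\le\max\Big(\mu,\,1-\frac{cz}{\kappa\delta}\Big)\le v(z,t_0). \qquad ∎
$$

## 6. The asymptotic profile

Take a complete forward evolution, and fix $\varepsilon,Z,T$ as in (4.1). For small $t_1>0$, put
$$
b=\beta(t_1),\qquad Z_1=t_1\log^2t_1,\qquad \kappa_\pm=(1\pm2\varepsilon)b .
$$
Below, $o(1)$ refers to $t_1\to0$ with $\varepsilon$ fixed. The logarithm varies slowly, so
$$
\beta(\varepsilon t_1)\sim b\sim\beta(Z_1+t_1),\qquad t_1/Z_1=o(b).
$$
We claim that, uniformly for $0<z\le Z$,
$$
v(z,t_1)=\big(1+O(\varepsilon)+o(1)\big)\Big[B\Big(\frac z{bt_1}\Big)+\beta(z+t_1)\Big]. \tag{6.1}
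$$

For $z\ge Z_1$, both $t_1/z$ and $B(z/(bt_1))$ are $o(b)$, while $\beta(z+t_1)\ge b$. So (6.1) follows directly from (4.1).

For $z\le Z_1$, we apply Lemma 4 on $(0,Z_1]\times[0,t_1]$. Where $t=0$ or $z=Z_1$, (4.1) and (5.1) give
$$
v\le(1+\varepsilon+o(1))\,b<\inf V_{\kappa_+}.
$$
For $\varepsilon t_1\le t\le t_1$, they give
$$
v\ge(1-\varepsilon)\beta(\varepsilon t_1)=(1-\varepsilon+o(1))\,b>E_{\kappa_-}\big(Z_1,(1-\varepsilon)t_1\big).
$$
Therefore
$$
V_{\kappa_-}\Big(\frac z{(1-\varepsilon)\kappa_-t_1}\Big)\le v(z,t_1)\le V_{\kappa_+}\Big(\frac z{\kappa_+t_1}\Big).
$$
The proof of Lemma 3, with $\kappa=0$, shows that $\zeta B'/B$ is bounded. So multiplying the argument of $B$ by $1+O(\varepsilon)$ changes its value by a factor $1+O(\varepsilon)$. Now (5.1) gives (6.1).

Since $\varepsilon$ is arbitrary, (1.2) follows from (6.1) and the relations
$$
\frac z{t\beta(t)}=\frac{\sigma^2}{m^2},\qquad \beta(z+t)\sim\frac m{2|\log(r^2+t)|}.
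$$

*Proof of the Corollary.* For bounded $\sigma$, the second term in (1.2) is negligible. This is the inner profile.

As $\sigma\to\infty$, the first term is asymptotic to $m^2/(\rho^2|\log t|)$. For bounded $\rho$, the second is asymptotic to $m/(2|\log t|)$. This is the parabolic profile.

For $\rho>c_1$ and $r\to0$, the bracket in (1.2) is asymptotic to
$$
\frac m{4|\log r|}+\frac{m^2}{\rho^2|\log t|}
=\frac m{4|\log r|}\Big[1+\frac{2m}{\rho^2}+\frac{2m\log\rho^2}{\rho^2\log t}\Big].
$$
The last term in the square bracket is $O(1/|\log t|)$. This is the outer profile. ∎

## 7. Existence

Let $0\le\chi\le1$ be a smooth cutoff, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For large $k$, replace $v_{\rm init}$ by
$$
v_k=\chi(kr)+(1-\chi(kr))\,v_{\rm init}.
$$
This gives smooth metrics on $S^{n+1}$ that are flat near $P$. Let $g_k(t)$, $0\le t<T_k$, be their maximal Ricci flows. All constants below are independent of large $k$, and all estimates are for $t<T_k$.

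**Step 1: bounds away from $P$.** In the coordinate $r$ we have $a=\frac12rv_r+1-v$. By (1.1), $|u|$ and $|a|$ are therefore uniformly bounded at $t=0$. The maximum principle for (2.2) and (2.4) preserves these bounds, say $|u|,|a|\le A$. Hence
$$
|\mathrm{Rm}|\le C/\psi^2,\qquad|\partial_t\psi^2|\le C .
$$
So the curvature on any fixed small sphere $x=x_1$ is bounded for a uniform time. The maximum principle for $\Box|\mathrm{Rm}|^2\le C|\mathrm{Rm}|^3$ then bounds it outside $\{x<x_1\}$ for a uniform time. Thus on each compact subset of $M$, the flows are uniformly smooth for a uniform time.

**Step 2: a lower bound near $P$.** Choose $x_0$ so small that $\frac34\beta(z)<v_{\rm init}<1$ for $x\le x_0$, and that $Z=x_0^2/(8m)$ satisfies $\beta(2Z)<1/36$. By Step 1, there is $T\in(0,Z]$ such that for $t\le T$:

- the curvature is uniformly bounded outside $\{x<x_0/4\}$;
- $g_k$ is a cap flow on $\{x\le x_0\}$;
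- the sphere $z=Z$ lies in $\{x_0/4<x<x_0\}$, and $v_k>\frac12\beta(Z+t)$ on it.

Initially $v_k\ge v_{\rm init}$. So Lemmas 1 and 2(a) give
$$
\tfrac12\beta(t)\le v_k\le1\qquad\text{for }z\le Z,\quad 0<t\le T. \tag{7.1}
$$

**Step 3: curvature at positive times.** Fix a small $\tau>0$. By (5.1), we can choose $\kappa$, and then $h\in(0,\tau]$, with $E_\kappa(Z,h)<\frac12\beta(\tau)$. For $2\tau\le t\le T$, Lemma 4(b) on $[t-h,t]$ gives
$$
v_k(z,t)\ge E_\kappa(z,h)\ge1-C_\tau z\qquad(z\le Z).
$$
So for these times, $|L|\le\Lambda=\Lambda(\tau)$ on the whole sphere.

By (2.2), $\mathcal D\psi^2=2(n+1)-4nL\psi^2$. Hence $\mathcal D(e^{4n\Lambda t}\psi^2)\ge1$. On the other hand, $\mathcal D\big((t-2\tau)a\big)=a$, and $|a|\le A$. Both $a$ and $\psi$ vanish at the poles, so the maximum principle gives
$$
(t-2\tau)|a|\le Ae^{4n\Lambda t}\psi^2 .
$$
Since $a=\psi^2(L-K)$, we conclude that $|\mathrm{Rm}|\le C_\tau$ for $3\tau\le t\le T$. As $\tau$ is arbitrary, $T_k>T$.

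**Step 4: the limit.** By Steps 1 and 3, a subsequence converges locally smoothly on $M\times[0,T]$ to a forward evolution $g(t)$. It remains to show that $g(t)$ closes up smoothly at $P$.

On the cap, (2.1) gives
$$
\partial_t\log(\varphi/\psi^n)=nmL\ge0 .
$$
The integral $\int_0^{x_0/4}\varphi\,\psi^{-n}dx$ is infinite at $t=0$, so it is infinite at $t=T$. By (7.1), at time $T$ we have $u\ge u_*>0$ on this interval. Hence $\int\psi^{-n}d\psi=\infty$, that is, $\psi(x,T)\to0$ as $x\to0$.

Let $d_k(x)$ be the distance from $P$ in $g_k(T)$. By (7.1), $d_k(x)\le\psi_k(x,T)/u_*$, so $\limsup_k d_k(x)\to0$ as $x\to0$. Therefore $d_k$ converges locally smoothly to $d(x)=\int_0^x\varphi(x',T)\,dx'$.

The polar charts with radius $d_k$ are normal coordinates for $g_k(T)$. By Step 3 and Shi's estimates, in these charts the flows $g_k(t)$ subconverge smoothly on a fixed ball about the origin, locally uniformly for $t\in(0,T]$. Away from the origin, the limit is $g(t)$ written in the polar chart with radius $d$. So $g(t)$ extends smoothly over $P$ for $t>0$. This completes the proof of the Theorem. ∎

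## References

[ACK] S. B. Angenent, M. C. Caputo, D. Knopf, *Minimally invasive surgery for Ricci flow singularities*, J. Reine Angew. Math. 672 (2012); arXiv:0907.0232.

[AK1] S. Angenent, D. Knopf, *An example of neckpinching for Ricci flow on $S^{n+1}$*, Math. Res. Lett. 11 (2004).

[AK2] S. Angenent, D. Knopf, *Precise asymptotics of the Ricci flow neckpinch*, Comm. Anal. Geom. 15 (2007); arXiv:math/0511247.

[BK] R. Bamler, B. Kleiner, *Uniqueness and stability of Ricci flow through singularities*, Acta Math. 228 (2022).

[Br] R. Bryant, *Ricci flow solitons in dimension three with SO(3)-symmetries*, preprint, 2005.

[BHZ] T. Buttsworth, M. Hallgren, Y. Zhang, *Canonical surgeries in rotationally invariant Ricci flow*, arXiv:2201.09387.

[C1] T. Carson, *Ricci flow emerging from rotationally symmetric degenerate neckpinches*, Int. Math. Res. Not. (2016), 3678–3716.

[C2] T. Carson, *Ricci flow recovering from pinched discs*, arXiv:1704.06385.

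[C3] T. Carson, *Ricci flow from some spaces with asymptotically cylindrical singularities*, arXiv:1805.09401.

[Ch] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).

[GS] P. Gianniotis, F. Schulze, *Ricci flow from spaces with isolated conical singularities*, Geom. Topol. 22 (2018).

[H] R. Hamilton, *A compactness property for solutions of the Ricci flow*, Amer. J. Math. 117 (1995).

[KL] B. Kleiner, J. Lott, *Singular Ricci flows I*, Acta Math. 219 (2017).

[L] Y. Lai, *A family of 3d steady gradient solitons that are flying wings*, J. Differential Geom. 126 (2024).

[RF] B. Chow et al., *The Ricci Flow: Techniques and Applications*, Parts I and II, Amer. Math. Soc., 2007 and 2008.
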